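\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\len}{\mathfrak l}
\newcommand{\qq}{\mathfrak q}
\newcommand{\wZ}{\widehat Z}
\newcommand{\Width}{\mathcal W}
\newcommand{\Fj}{\mathfrak F}
\newcommand{\Lens}{\mathfrak L}
\newcommand{\Base}{\mathfrak B}
\newcommand{\Dbb}{\mathfrak D}
\newcommand{\En}{\mathcal E}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bbm}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\CP}{\operatorname{CP}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\per}{\mathrm{per}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{translem}[thm]{Transport Lemma}
\newtheorem{fluxlem}[thm]{Flux Lemma}
\newtheorem{seplem}[thm]{Separation Lemma}
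\newtheorem*{qalaw}{Quasi-Additivity Law}
\newtheorem*{covlem}{Covering Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of pseudo-Siegel bounds]{Uniform \emph{a priori} bounds for neutral renormalization:\\ a direct proof for $\psi^\bullet$-ql Siegel maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dudko, Luo, and Lyubich that the degeneration of a $\psi^\bullet$-quadratic-like Siegel map is equidistributed among combinatorial intervals. The case of quadratic polynomials is not assumed. Inductive regularization, snakes, and calibration are replaced by a conservation law for the Liouville measure of the exterior of the Siegel disk, combined with the Quasi-Additivity Law and the Covering Lemma. Pseudo-Siegel disks are constructed only after all the bounds are known.
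\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider the polynomial $z\mapsto e^{2\pi i\theta}z+z^2$ with $\theta$ of bounded type. Its Siegel disk is a quasidisk with the critical point on the boundary \cite{D,H,Sw}, but the dilatation depends on $\theta$. Dudko and Lyubich \cite{DL} showed that the geometry becomes uniform once deep parabolic fjords are filled in. Dudko, Luo, and Lyubich \cite{DLL} extended these \emph{pseudo-Siegel bounds} to $\psi^\bullet$-quadratic-like (``$\psi^\bullet$-ql'') maps, with a linear dependence on the degeneration of the map. This is the form applied to rational maps in \cite{DLu}.

In this paper we reprove the theorem of \cite{DLL}. Apart from classical function theory, we use only two general results of Kahn and Lyubich, stated in \S\ref{ss:KL}.

\subsection{Earlier proofs of pseudo-Siegel bounds}
The proof in \cite{DL} builds pseudo-Siegel disks level by level, simultaneously with the bounds. It requires control of their inner geometry, a theory of snakes, and the Welding, Snake-Lair, and Calibration Lemmas. The paper \cite{DLL} adapts each of these steps and relies on \cite{DL} for much of the work. The level-by-level regularization is also the basis of the multicritical theory \cite{DLZ}. None of these steps is needed below.

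\subsection{Statement of the results}\label{ss:results}
Let $F=(f,\iota)\colon U\rightrightarrows V$ be a $\psi^\bullet$-ql map with a Siegel disk $Z$ whose rotation number $\theta$ has bounded type; see \S\ref{ss:maps}. Quadratic-like maps are a special case. Let $K_F=\Width(V\setminus\overline Z)$ be the width (the inverse modulus) of the annulus around $\overline Z$.

We write $|I|$ for the length of $I\subset\partial Z$ in the rotation coordinate. Let $\qq_0=1<\qq_1<\dots$ be the closest return times, let $\len_m=\dist(\qq_m\theta,\Z)$, and put $\len_{-1}=1$. Among curves in $V\setminus\overline Z$ starting on $I$, those ending on $\partial V$ have width $\Width^{+,\ver}(I)$, and those ending on $\partial Z\setminus 3I$ have width $\Width_3^{+,\per}(I)$. The union of the two families has width $\Width_3^+(I)$. Unless we say otherwise, the constants in $O(\cdot)$, $\preceq$, $\asymp$ are absolute.

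\begin{thm}[{\cite[Theorem 1.1]{DLL}}]\label{thm:comb}
If $|I|=\len_m$, then $\Width_3^+(I)=O(\len_mK_F+1)$. There is an absolute constant $\bK$ such that $\Width_3^+(I)\asymp\Width^{+,\ver}(I)\asymp\len_mK_F$ whenever $\len_mK_F\ge\bK$.
\end{thm}

The \emph{transitional level} $\bbm_F$ is the last $m$ with $\len_mK_F>\bK$; if there is none, $\bbm_F=-2$. For a large absolute constant $\bM$, put $H(A)=\bM+\sqrt A$ and
\[
\bM_m=\begin{cases}\bM& \text{if } m>\bbm_F,\\ H(\len_mK_F)&\text{if } m=\bbm_F,\\ \infty&\text{if } m<\bbm_F.\end{cases}
\]
The critical points of $f^{\qq_{m+1}}$ on $\partial Z$ form a set $\CP_m$, which cuts $\partial Z$ into the tiling $\Dbb_m$. For a tile $T\in\Dbb_m$, let $T^d$ be $T$ with an interval of length $d\,\len_{m+1}$ removed at each end.

A level $m$ is \emph{near-parabolic} if $\len_m>\bM_m\len_{m+1}$. On such a level, the intervals $T^d$ with $d=\lfloor e^{\sqrt{\ln\bM_m}}\rfloor$ are called \emph{bases}. The \emph{dam} over a base is the hyperbolic geodesic of $V\setminus\overline Z$ homotopic to it, and the two enclose a \emph{fjord}. The \emph{geodesic pseudo-Siegel disk} $\wZ^m$ is the union of $\overline Z$ and the closed fjords of all levels $\ge m$.

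An interval $J\subset\partial Z$ is \emph{regular} rel $\wZ^m$ if its endpoints lie on $\partial\wZ^m$. Grounded intervals in the sense of \cite{DLL} are regular. The projection $J^m$ is the arc of $\partial\wZ^m$ with the same endpoints. A non-regular interval, such as $3J$, is first enlarged to the smallest regular one.

\begin{thm}[Equidistribution, {\cite[Theorems 1.2 and 1.3]{DLL}}]\label{thm:main}
Let $\theta$ be eventually-golden-mean. For every interval $J$ that is regular rel $\wZ^m$ and satisfies $\len_{m+1}<|J|\le\len_m$:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item if $m>\bbm_F$, then $\Width^{+,\ver}_{\wZ^m}(J^m)=O(1)$ and $\Width^{+,\per}_{3,\wZ^m}(J^m)\asymp1$;
\item if $m=\bbm_F$, then $\Width^{+,\ver}_{\wZ^m}(J^m)=O(\len_mK_F)$ and $\Width^{+,\per}_{3,\wZ^m}(J^m)=O(\sqrt{\len_mK_F})$;
\item if $m<\bbm_F$, then $\Width^{+,\ver}_{\wZ^m}(J^m)\asymp|J|K_F$ and $\Width^{+,\per}_{3,\wZ^m}(J^m)=O(1)$.
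\end{enumerate}
Moreover, $\wZ^{-1}$ is a quasidisk whose dilatation is bounded in terms of $K_F$.
\end{thm}

The lower bound in (A) presupposes that the peripheral curves have somewhere to land. We assume for it that $(3J)^m$ omits an interval of length $\len_{m+1}$, which is automatic if $\len_m\le1/6$.

Call the dam over $\Base\subset T$ \emph{protected} if the two components of $T^{15}\setminus\Base$ are joined by an outer family whose width exceeds a large constant fixed in advance.

\begin{thm}[Almost invariance]\label{thm:inv}
In the setting of Theorem~\ref{thm:main}:
\begin{enumerate}[label=\textup{(\roman*)}]
\item All dams of levels $m>\bbm_F$ are protected.
\item The dams of level $\bbm_F$ can be chosen protected as well, at a depth that depends on $F$ and is bounded in terms of $\len_{\bbm_F}K_F$. Theorem~\ref{thm:main} remains true for this choice, with $O(1)$ in place of $O(\sqrt{\len_mK_F})$.
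\item If all dams of $\wZ^m$ are protected, then $f^k|\overline Z$ extends univalently to $\wZ^m$ for $|k|\le10\qq_{m+1}$.
\item Every dam of level $m>\bbm_F$ is surrounded by an annulus of definite modulus that avoids $\CP_m$ and the other level $m$ dams. This annulus also surrounds those images of level $m$ dams under $f^k$, $|k|\le\qq_{m+1}$, that land in the same tile.
\end{enumerate}
\end{thm}

\begin{rem}
We take the explicit description in \cite[\S7.3]{DLL} as the definition of $\wZ^m$; compare \cite[\S2.1]{DLi}. The definition in \cite[\S5.1]{DL} also carries auxiliary data that serve the induction there, such as channels and their compatibility conditions. We do not construct these beyond Theorem~\ref{thm:inv}. On the transitional level we prove (B) both for dams at an explicit depth and for protected dams. We do not claim that one depth, independent of $F$, gives protection and (B) together.
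\end{rem}

\subsection{Outline of the paper}
Let $\Delta$ be the largest degeneration over all deep levels. It is finite because $\theta$ has bounded type. We show that $\Delta\le\eps\Delta+C_\eps$ for every $\eps>0$.

Section~\ref{s:maps} fixes notation. In Section~\ref{s:flux} we measure outer degeneration by the Liouville measure on pairs of boundary points. Under the dynamics, this measure is created only over the critical value, and what is created must be lost elsewhere. The loss is essentially a positive definite form, so it is controlled by its diagonal. Hence many consecutive levels together carry only $O(\Delta)$ degeneration over the critical value.

In Section~\ref{s:polygons} we introduce polygons with vertices on $\partial Z$. Their vertex sets are exactly equivariant, which removes the need for almost invariant disks. We show that an interval with a long buffer has degeneration at most $\eps\Delta+C_\eps$. The only fact used about inner geometry is a pigeonhole principle. Section~\ref{s:bounds} combines the two estimates and proves Theorem~\ref{thm:comb}. Section~\ref{s:disks} deduces Theorems~\ref{thm:main} and~\ref{thm:inv}.

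Several ideas are borrowed.
\begin{itemize}[leftmargin=*]
\item Starting from non-uniform bounds at deep levels, moving degeneration by the Covering Lemma, and the shift argument in Lemma~\ref{lem:onelevel}(c) come from \cite{DL}. Lemma~\ref{lem:branches} is the coastal zone argument of \cite{DLL}.
\item Lemma~\ref{lem:Q}(c) is a linear form of the principle that a wide family cut in two becomes wider. This principle drives \cite{K} and the Calibration Lemma of \cite{DL}.
\item Comparison with a shortest interval comes from the real bounds \cite{H,Sw}, and Poincar\'e neighborhoods come from \cite{S}. Lemma~\ref{lem:fjord} is a weak version of Yoccoz's lemma on almost parabolic maps; see \cite{dFdM}.
\item For external coordinates see \cite{PM,DLi}. For the Liouville (or excursion) measure see \cite{B,La}.
\end{itemize}

\section{$\psi^\bullet$-ql Siegel maps}\label{s:maps}

This section lists the axioms we use and translates outer widths into cross-ratios.

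\subsection{The maps}\label{ss:maps}
By \cite[Definition 2.1 and \S2.2]{DLL}, $V$ is a conformal disk and $\overline Z\subset V$ is a closed quasidisk. The $k$th iterate of $F$ is a pair of holomorphic maps $f^k,\iota^k\colon U^k\to V$ on a conformal disk $U^k$, with the following properties.
\begin{itemize}[leftmargin=*]
\item The map $\iota^k$ is an immersion. It is injective on $K_k=f^{-k}(\overline Z)$, and it is a covering from $U^k\setminus K_k$ onto $\iota^k(U^k)\setminus\iota^k(K_k)$. We have $\iota^k(K_k)\supset\overline Z$, and we identify $\overline Z$ with its preimage.
\item The map $f^k$ is a composition of $k$ double coverings of disks. Each is branched at the same point $c\in\partial Z$ and is conformally conjugate on $Z$ to the rotation by $\theta$.
\end{itemize}

\subsection{Combinatorics}
We identify $\partial Z$ with $\R/\Z$ so that $c=0$ and $f(t)=t+\theta$, and we lift freely to $\R$. Thus the critical points of $f^k$ on $\partial Z$ are $-j\theta$ with $0\le j<k$, and its critical values are $\theta,\dots,k\theta$. Put $B(y,r)=[y-r,y+r]$. Let $\theta_n=\pm\len_n$ be the signed distance from the nearest integer to $\qq_n\theta$.

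We use the following standard facts without comment. We have $\len_{n+2}\le\len_n/2$, $\qq_{n+2}\ge2\qq_n$, and $\qq_{n+1}\len_n\le1$. Any $\qq_{n+1}$ consecutive points of an orbit leave gaps of length $\len_n$ or $\len_n+\len_{n+1}$, and any $2\qq_{n+1}$ leave gaps of length at most $\len_n$. If $C$ is an integer and $|j|\le C\qq_{n+1}$, then $j\theta$ is within $C\len_{n+1}$ of $\CP_n$.

\subsection{Inverse branches}
Let $S=\{0<\operatorname{Im}z<\pi\}$ be the universal cover of $V\setminus\overline Z$, with $\R$ covering $\partial Z$. Write $x(I)$ for the Euclidean length of an interval $I$ in this coordinate. The whole circle has $x$-length $\pi K_F$, so
\[
\xi(\sigma):=\min\{x(I):|I|=\sigma\}\le\pi\sigma K_F .
\]
Let $S'=\{\operatorname{Im}z<\pi/2\}\subset S$, and let $V'\subset V$ be the disk bounded by the core geodesic of $V\setminus\overline Z$.

Using the harmonic measure $\omega$ of $S$, define the \emph{half-disk} and the \emph{lens} of $I$ by
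\[
\Fj(I)=\{\omega(\cdot,I)>1/2\},\qquad \Lens(I)=\{\omega(\cdot,I)\ge3/4\}.
\]
The curve $\{\omega(\cdot,I)=3/4\}$ is the \emph{arch} over $I$. Half-disks are bounded by geodesics and lie in $S'$. Disjoint intervals have disjoint half-disks, so $\Fj(I)$ embeds in $V'$ when $|I|\le1$.

\begin{lem}\label{lem:branches}
The map $\iota^k$ is injective on $f^{-k}(V')$. If an open interval $T$ contains no critical value of $f^k$, then $\iota^k\circ f^{-k}$ lifts to a holomorphic map $G\colon S\to S$ that is injective on $S'$ and extends to $T$ as $t\mapsto t-k\theta$. It satisfies $\omega(G(z),T-k\theta)\ge\omega(z,T)$.
\end{lem}
\begin{proof}
Let $\gamma$ be the core geodesic of $U^k\setminus K_k$. Since $\iota^k$ is a covering there, $\iota^k(\gamma)$ is a closed geodesic of the image. It is homotopic to a simple curve, because $\iota^k$ is injective near $K_k$. Hence it is simple and traversed once. By the argument principle, $\iota^k$ is injective on the disk $f^{-k}(V')$ bounded by $\gamma$.

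The lift $G$ exists because $f^k\colon U^k\setminus K_k\to V\setminus\overline Z$ is a covering. The inequality is the maximum principle.
\end{proof}

\subsection{The Liouville measure}
Let $L$ be the measure on pairs of points of $\partial S$ given by $dX\,dY/(X-Y)^2$ in any half-plane coordinate. We call $L$-measure \emph{weight}. On $\R\times\R$ its density is $1/(4\sinh^2\frac{x-y}{2})$, and the pairs joining $I$ to the top of $S$ have weight $x(I)$. A real pair $(s,t)$ has \emph{length} $|s-t|$ in the rotation coordinate, and it \emph{covers} the points between $s$ and $t$.

If arcs $A,A',B,B'$ partition $\partial S$ in this cyclic order, then
\begin{equation}\label{eq:link}
e^{-L(A\times B)}+e^{-L(A'\times B')}=1 .
\end{equation}
In particular, two linked products of arcs cannot both have weight greater than $\log 2$. The width of the family joining $A$ to $B$ in $S$ is $\succeq L(A\times B)$ and $\preceq1+L(A\times B)$.

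For $I\Subset T$, put $\nu(I,T)=L(I\times(\partial S\setminus T))$. This is the hyperbolic length of $I$ in $T$. If $I_\pm$ are the components of $T\setminus I$, then
\[
\nu(I,T)=\sum_\pm\log\frac{\sinh\big((x(I_\pm)+x(I))/2\big)}{\sinh\big(x(I_\pm)/2\big)} .
\]
Therefore
\begin{equation}\label{eq:nu}
\max_\pm\log\Big(1+\frac{x(I)}{x(I_\pm)}\Big)\le\nu(I,T)\le x(I)+\sum_\pm\log\Big(1+\frac{x(I)}{x(I_\pm)}\Big).
\end{equation}
Lifting curves to $S$ gives
\begin{equation}\label{eq:widths}
x(I)/\pi\le\Width^{+,\ver}(I)\preceq1+x(I),\qquad
\Width_3^{+,\per}(I)\preceq1+L\big(I\times(\R\setminus3I)\big).
\end{equation}

Let $\nu_\rho(I)$ be the weight of the pairs $(s,t)$ with $s\in I$ and $t\in\partial S\setminus B(s,\rho)$. We measure outer degeneration by
\begin{align*}
b_n(\lambda)&=\sup\{\nu_{\lambda\len_n}(I):|I|=\len_n\},\qquad b_n=b_n(1),\\
w(\rho,\sigma)&=L\{\text{pairs covering $\theta$, of length between $\rho$ and $\sigma$}\}.
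\end{align*}
If $I,I'$ are adjacent intervals of length $\len_n$, then by \eqref{eq:nu}
\begin{equation}\label{eq:adjacent}
x(I)\le b_n,\qquad x(I)\le e^{b_n}x(I').
\end{equation}

\subsection{Two results of Kahn and Lyubich}\label{ss:KL}
Both are proved in \cite{KL}. We write $\Width(\Omega,A)$ for the width of the family joining $A$ to $\partial\Omega$ in $\Omega\setminus A$.

\begin{qalaw}
Let $A_1,\dots,A_N$ be disjoint closed smooth disks in a disk $\Omega$. Put
\[
\mathsf X=\Width\Big(\Omega,\bigcup A_i\Big),\quad \mathsf Y=\sum\Width(\Omega,A_i),\quad \mathsf Z=\sum\Width\Big(\Omega\setminus\bigcup_{j\ne i}A_j,A_i\Big).
\]
If $\mathsf Y$ exceeds a constant depending only on $N$, then $\mathsf Y^2\le2\mathsf X\mathsf Z$.
\end{qalaw}

By approximation, the $A_i$ may also be arcs.

\begin{covlem}
Let $g\colon(\widetilde\Omega,\Lambda',\Lambda)\to(\Omega,A',A)$ be a branched covering between nests of Jordan disks, and let $d=\deg(g|\Lambda')$. Suppose that $\eta\,\Width(A',A)<\Width(\widetilde\Omega,\Lambda)$, where $0<\eta\le1$. If $\Width(\widetilde\Omega,\Lambda)$ is finite and exceeds a constant depending only on $\eta$ and $\deg g$, then $\Width(\widetilde\Omega,\Lambda)<2\eta^{-1}d^2\,\Width(\Omega,A)$.
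\end{covlem}

\section{Outer degeneration and the Flux Lemma}\label{s:flux}

We first study the weight lost under iteration (\S\ref{ss:loss}). We then compare two consecutive levels (\S\ref{ss:onelevel}) and many levels at once (\S\ref{ss:flux}). The results hold on all levels and involve only the exterior of $Z$.

\subsection{The loss of weight}\label{ss:loss}
An interval is \emph{$k$-free} if its interior contains no critical point of $f^k$. For a set $\mathcal A$ of real pairs, let $\mathcal A_k\subset\mathcal A$ consist of the pairs that span $k$-free intervals. Put $L_k(\mathcal A)=L(\mathcal A_k+k\theta)$, and let $Q_k=L-L_k$, where we subtract densities.

\begin{lem}\label{lem:Q}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q_k\ge0$, and $Q_k(\mathcal A)=\sum_{j<k}Q_1(\mathcal A_j+j\theta)$.
\item If $T$ is $k$-free and $I\Subset T$, then $Q_k(I\times T)=\nu(I+k\theta,T+k\theta)-\nu(I,T)$.
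\item If $A$ is a union of $k$-free intervals $I_1,\dots,I_p$ with disjoint interiors, then
\[
Q_k(A\times A)\preceq\sum_iQ_k(I_i\times I_i)+x(A+k\theta)+p^2 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Write the branch $G\colon T+k\theta\to T$ in a half-plane coordinate. On $T\times T$, the measure $Q_k$ pulls back under $G$ to the density
\[
\frac{G'(X)G'(Y)}{(G(X)-G(Y))^2}-\frac1{(X-Y)^2}=\partial_X\partial_Y\log\frac{G(X)-G(Y)}{X-Y}.
\]
The Cauchy--Schwarz inequality in the Nevanlinna representation of $G$ shows that this is non-negative. Integrating it gives (b). The sum in (a) is the telescoping sum of the measures $L_j-L_{j+1}$.

For (c), consider the domain $\Sigma=G(S')\subset S$. It does not depend on the branch, and it contains a one-sided neighborhood of each non-critical real point. Let $L'$ be its Liouville measure, and put $Q'=L-L'$. Up to a constant factor, the density of $Q'$ is the mixed normal derivative of the difference between the Green functions of $S$ and $\Sigma$. This difference is non-negative by the maximum principle, and it is a positive semidefinite kernel by the Dirichlet principle. Hence $Q'$ is non-negative and positive semidefinite.

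We compare $Q'$ with $Q_k$. Within one $k$-free interval, $L_k-L'$ has density
\[
\frac1{4\sinh^2(u/2)}-\frac1{\sinh^2u}=\frac1{4\cosh^2(u/2)},
\]
where $u$ is the $x$-distance between the images of the two points. This function has integral $1$. If $I_i$ and $I_j$ are separated by a critical point, then their preimages in $\partial S'$ are at least a period apart, because the limb of $K_k$ at that point is mapped onto $\overline Z$. Each preimage is at most a period long, so $L'(I_i\times I_j)\le1$. Thus
\[
Q_k(A\times A)\le Q'(A\times A)+p^2,\qquad Q'(I_i\times I_i)\le Q_k(I_i\times I_i)+x(I_i+k\theta).
\]

Join $i\ne j$ by an edge if $L(I_i\times I_j)>1$. By \eqref{eq:link} the edges do not cross, so the graph is outerplanar and has a proper $3$-coloring. Let $A_1,A_2,A_3$ be the unions of the intervals of each color. Since $Q'$ is positive semidefinite and $Q'\le L$,
\[
Q'(A\times A)\le3\sum_{r=1}^3Q'(A_r\times A_r)\le3\sum_iQ'(I_i\times I_i)+3p^2.\qedhere
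\]
\end{proof}

\subsection{Two consecutive levels}\label{ss:onelevel}

\begin{lem}\label{lem:onelevel}
Let $T\ne T'$ be tiles of $\Dbb_n$ in $\R$, and put $\len=\len_{n+1}$, $\qq=\qq_{n+1}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k\le2\qq$ and $d\ge1$, then $Q_k(T^{d+4}\times T^{d+4})\le4b_{n+1}(d)$.
\item $L(T^5\times T'^5)\preceq1+b_{n+1}$.
\item If $I,J\subset T^5$ are intervals with $|I|=\len\le\dist(I,J)$, then $L(I\times J)\le2\log2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We may take $k=2\qq$, so that $f^k$ is a shift by $2\len$. Let $I=T^{d+4}$. The interval $T^2$ is $k$-free. Denote the shifts of $I$ and $T^2$ by $\tilde I$ and $\tilde T$. By Lemma~\ref{lem:Q}(b),
\[
Q_k(I\times T^2)\le L\big((\tilde I\setminus I)\times(\partial S\setminus\tilde T)\big)+L\big(I\times(T^2\setminus\tilde T)\big).
\]
In each product, one factor has length at most $2\len$ and is at distance at least $d\len$ from the other.

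(b) Let $I\subset T^5$ and $I'\subset T'^5$ be the longest intervals of $x$-length at most $1$ at the two ends facing each other. The pairs outside $I\times I'$ have weight $O(1)$, because the density of $L$ decays exponentially. On $I\times I'$ we have $L=Q_\qq$. Also $x((I\cup I')+\qq\theta)\le2+2b_{n+1}$. Now apply Lemma~\ref{lem:Q}(c) and part (a).

(c) By symmetry, assume that $f^\qq$ shifts to the right. Split $J$ into $J_1<J_2$ with $L(I\times J_1)=L(I\times J_2)$. Since $Q_\qq\ge0$, the product $(I-\len)\times(J_1-\len)$ weighs at least as much as $I\times J_1$. It is linked with $I\times J_2$, so \eqref{eq:link} applies.
\end{proof}

Consider the pairs of length at least $\len_{n+1}$ that lie in a given interval of length $O(\len_n)$. Those with an endpoint outside $\bigcup T^5$ have weight $O(b_{n+1})$. Together with (b), this gives:
\begin{equation}\label{eq:onelevel}
\text{such pairs not contained in a single $T^5$ have weight }O(1+b_{n+1}).
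\end{equation}
In particular, $w(\len_{n+1},2\len_n)\preceq1+b_{n+1}$.

\begin{lem}\label{lem:conseq}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\dist(y,\CP_n)\le C\len_{n+1}$, then
\[
\log\frac{x(B(y,\len_n))}{x(B(y,\len_{n+1}))}\preceq_C1+b_n+b_{n+1}.
\]
\item Let $\len_n\le|Y|\le N\len_n$ with $N\ge2$, and let $m$ be the last level with $\len_m\ge|Y|$. If $Y^+$ contains the $\len_n$-neighborhood of $Y$, then
\[
\nu(Y,Y^+)\preceq\Big(N+\max_{m\le i\le n}b_i\Big)\log N .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \eqref{eq:adjacent}, we may assume that $\len_n>100\len_{n+1}$ and that $y$ is an endpoint of a tile $T$. By \eqref{eq:onelevel}, $\nu(T^5,T)\preceq1+b_n+b_{n+1}$. So \eqref{eq:nu} bounds $x(T^5)$ in terms of $x(B(y,5\len_{n+1}))$, and \eqref{eq:adjacent} on levels $n$ and $n+1$ completes the comparison.

(b) Pairs longer than $\len_m$, and those ending on the top of $S$, contribute at most $b_m$. There are $O(\log N)$ levels $i$ with $m\le i<n$. Fix one, and consider the pairs of length between $\len_{i+1}$ and $\len_i$. They cover an endpoint of $Y$. Those shorter than $2\len_{i+1}$, and those not contained in a single $T^5$ with $T\in\Dbb_i$, have weight $O(1+b_{i+1})$. The others have weight $O(N)$ by Lemma~\ref{lem:onelevel}(c).
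\end{proof}

\subsection{Transport and flux}\label{ss:flux}

\begin{translem}\label{lem:transport}
For $m<n$,
\[
b_m\preceq1+\xi(\len_m)+w(\len_n,2\len_m)+b_n(\len_m/\len_n).
\]
In particular,
\begin{equation}\label{eq:step}
b_m\preceq1+\xi(\len_m)+b_{m+1}.
\end{equation}
\end{translem}
\begin{proof}
Choose $J$ with $|J|=\len_m$ and $x(J)=\xi(\len_m)$. By \eqref{eq:nu}, $\nu(J,3J)\le\xi(\len_m)+2$. The intervals $J-k\theta$ with $2\qq_{m+1}\le k<4\qq_{m+1}$ cover the circle, so it suffices to bound $\nu_{\len_m}(J-k\theta)$ for these $k$.

Maximal $k$-free intervals $T$ have length at most $\len_m$, and $O(1)$ of them meet $J-k\theta$. The $\len_n$-neighborhoods of their endpoints contribute $O(b_n(\len_m/\len_n))$. Let $I$ be what remains of $T\cap(J-k\theta)$. By Lemma~\ref{lem:Q},
\[
\nu_{\len_m}(I)\le\nu(I,T)\le\nu(I+k\theta,T+k\theta).
\]
A pair counted on the right either is counted in $\nu(J,3J)$, or lies in $3J$, has length between $\len_n$ and $2\len_m$, and covers some $j\theta$ with $1\le j\le k$. Group the latter pairs by the least such $j$. There are $O(1)$ groups. Translation by $-(j-1)\theta$ takes a group to pairs covering $\theta$, and it does not decrease the weight because $Q_{j-1}\ge0$.
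\end{proof}

In the next lemma, the constant in front of $b_n$ does not depend on $n-m$.

\begin{fluxlem}\label{lem:flux}
Let $m<n$, let $d_m,\dots,d_{n-1}$ be positive integers, and put $p_i=\prod_{m\le j<i}100d_j$. Then
\[
w(\len_n,2\len_m)\preceq b_n+\xi(8\len_m)+p_n^2+\sum_ip_i\,b_{i+1}(d_i),
\]
where the sum is over those $m\le i<n$ for which $d_i\len_{i+1}\le\len_i$.
\end{fluxlem}
\begin{proof}
\emph{Conservation of weight.} Let $\mathcal A$ be the set of all pairs of length between $\len_n$ and $2\len_m$. The quotient $\mathcal A/\Z$ is rotation invariant and has finite weight. Hence $L_1(\mathcal A/\Z)$ is the weight of the pairs in $\mathcal A/\Z$ that do not cover the critical value, and
\[
w(\len_n,2\len_m)\preceq Q_1(\mathcal A/\Z).
\]

\emph{Reduction to one interval.} Let $W=B(\theta,3\len_m)$. Choose $\qq_{m+1}\le k<2\qq_{m+1}$ with $x(W+k\theta)\le\xi(8\len_m)$. Rotate a pair of $\mathcal A$ backward until the interval it spans first meets $B(\theta,\len_m)$. This takes $j<k$ steps, and the resulting pair spans a $j$-free interval in $W$. By Lemma~\ref{lem:Q}(a),
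\[
Q_1(\mathcal A/\Z)\le Q_k\big(\mathcal A\cap(W\times W)\big).
\]
Let $A$ be $W$ without the $\len_n$-neighborhoods of the critical points of $f^k$. Only $O(1)$ of these neighborhoods meet $W$, so the right side is at most $Q_k(A\times A)+O(b_n)$.

\emph{A partition of $A$.} Cut $A$ into $O(1)$ intervals of length at most $\len_m$. For $i=m,\dots,n-1$ in turn, treat each current interval as follows. Set aside its intersections with the sets $T^{d_i+4}$, $T\in\Dbb_i$, and cut the rest into at most $100d_i$ intervals of length at most $\len_{i+1}$.

At stage $i$ we set aside $O(p_i)$ intervals, and none unless $d_i\len_{i+1}\le\len_i$. Each of them satisfies $Q_k(I\times I)\le4b_{i+1}(d_i)$ by Lemma~\ref{lem:onelevel}(a). At the end, $O(p_n)$ intervals of length at most $\len_n$ remain. By Lemma~\ref{lem:Q}(c), it suffices to show that $\sum Q_k(I\times I)\preceq b_n$ over these short intervals.

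\emph{The diagonal.} The intervals $I+j\theta$ with $I$ short and $j<k$ have bounded overlap on the circle, and they stay at distance at least $\len_n$ from $0$. By Lemma~\ref{lem:Q}(a), the sum is $O(Q_1(\mathcal N))$, where
\[
\mathcal N=\{(s,t):\ \len_n\le s\le1-\len_n,\ |s-t|\le\len_n\}.
\]
Read Lemma~\ref{lem:Q}(b) as an identity between densities at $s$, take $T=B(s,\len_n)$, and integrate over $s$. We obtain
\begin{align*}
Q_1(\mathcal N)&=\nu_{\len_n}([\len_n,1-\len_n]+\theta)-\nu_{\len_n}([\len_n,1-\len_n])\\
&=\nu_{\len_n}(B(0,\len_n))-\nu_{\len_n}(B(\theta,\len_n))\le2b_n.\qedhere
\end{align*}
\end{proof}

\section{Polygons and the Covering Lemma}\label{s:polygons}

We now allow curves to cross $Z$, and we estimate their widths by test functions. Polygons and their cutoffs are introduced in \S\ref{ss:cutoffs}, the constant $\Delta$ is defined in \S\ref{ss:Delta}, and the Separation Lemma is proved in \S\ref{ss:sep}.

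\subsection{Cutoffs}\label{ss:cutoffs}
All test functions are continuous, take values in $[0,1]$, and have finite Dirichlet integral $\En$. They may be pasted continuously along analytic arcs and along the quasicircle $\partial Z$.

Let $E\subset\partial Z$ be closed. The \emph{polygon} $\Gamma_E$ is the union of $E$ and the arches over its gaps. It bounds a Jordan domain $P_E\supset Z$. Let $\Gamma_E(I)$ consist of $E\cap I$ and the arches over the gaps contained in $I$. Put
\[
\Omega_E(T)=P_E\cup\operatorname{int}T\cup\Fj(T)\subset V' .
\]
This is a Jordan domain if $\partial T\subset E$. A \emph{cutoff} for $(E,I,T)$ is a function on $V$ that equals $1$ on $\Gamma_E(I)$ and $0$ outside $\Omega_E(T)$. Let $\capa_E(I,T)$ be the infimum of $\En$ over cutoffs.

Given an interval $J$, let $r+i\varphi$ be a conformal coordinate on $S$ with $\varphi=\pi(1-\omega(\cdot,J))$. The arch over $J$ is the line $\varphi=\pi/4$.

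\begin{lem}[Straightening]\label{lem:straight}
Each of the following changes multiplies the Dirichlet integral over the affected region by $O(1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $u=1$ on a path in $\Lens(J)$ that crosses the band $r_0<r<r_1$, where $r_0,r_1$ may be infinite. Then $u$ can be changed in the part of $\Fj(J)$ within this band so that $u=1$ on the arch for $r_0+1<r<r_1-1$.
\item A function on $S$ that vanishes on $\partial S\setminus J$ can be changed outside $\Lens(J)$ so that it vanishes outside $\Fj(J)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), $1-u$ vanishes somewhere on each segment $\{r\}\times(0,\pi/2)$ of the band. So its $L^2$-norm there is controlled by its Dirichlet integral, and we may multiply it by a suitable Lipschitz function of $(r,\varphi)$. In (b), do the same with $u$ on the segments $\{r\}\times(\pi/4,\pi)$.
\end{proof}

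Applying (a) to the gaps of $E$, we get $\capa_E(I,T)\preceq\capa_{E'}(I,T)$ whenever $E\subset E'$.

\begin{lem}[Pullback]\label{lem:pullback}
Suppose that $E$ contains $\partial T$ and $\theta,\dots,k\theta$. Let $\widetilde\Omega$ be the component of $f^{-k}(\Omega_E(T))$ containing $Z$, and let $\widetilde\Gamma$ be the lift of $\Gamma_E(I)$ along $Z$. Then
\[
\capa_{E-k\theta}(I-k\theta,T-k\theta)\preceq\Width(\widetilde\Omega,\widetilde\Gamma)\le2^s\capa_E(I,T),
\]
where $s$ is the number of the points $\theta,\dots,k\theta$ in $T$.
\end{lem}
\begin{proof}
The $j$th pullback of $\Omega_E(T)$ can be branched only if $j\theta\in T$. So $f^k|\widetilde\Omega$ has degree at most $2^s$, which gives the second inequality.

By Lemma~\ref{lem:branches}, $\iota^k$ embeds $\widetilde\Omega$ in $V$, and the arches of $\Gamma_E$ lift to paths in the lenses over the gaps of $E-k\theta$. Let $u$ be the harmonic measure of $\widetilde\Gamma$ in $\widetilde\Omega$, extended to $V$ by zero. It vanishes on the lifts of the arches outside $T$; call these lifts \emph{far}.

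The vertical segment of $S'$ at an endpoint of $T$ misses $\Omega_E(T)$. Its lift, continued outside $\iota^k(f^{-k}V')$, is an outer path from an endpoint of $T-k\theta$ to $\partial V$ on which $u=0$. Cut $V\setminus\overline Z$ along this path, and lift $u$ to the fundamental domain adjacent to $T-k\theta$. Replace the lift by zero beneath the far arches and on the rest of $S$, and apply Lemma~\ref{lem:straight}(b).

Use the resulting function on $\Fj(T-k\theta)$, use $u$ on $\overline Z$ and beneath the far arches, and use zero elsewhere. Finally, apply Lemma~\ref{lem:straight}(a) to the gaps in $I-k\theta$.
\end{proof}

Let $\mu(I)$ denote the harmonic measure of $\Gamma_E(I)$ in $P_E$, seen from the fixed point.

\begin{lem}[Gluing]\label{lem:glue}
Let $I_-,Y,I_+$ be consecutive intervals with endpoints in $E$ and with union $Y^+\subset T$. Let $\chi$ be a cutoff for both $(E,I_\pm,T)$. Then
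\[
\capa_E(Y,T)\preceq\En(\chi)+\nu(Y,Y^+)+\log\Big(2+\frac{\mu(Y)}{\min\mu(I_\pm)}\Big).
\]
\end{lem}
\begin{proof}
In $P_E$, let $u$ be the extremal function equal to $1$ on $\Gamma_E(Y)$ and to $0$ on $\Gamma_E\setminus\Gamma_E(Y^+)$. Its Dirichlet integral is bounded by a multiple of the last term.

In $S$, let $g$ be the extremal function equal to $1$ on $Y$ and to $0$ on $\partial S\setminus Y^+$. Then $\omega(\cdot,Y)\le g\le\omega(\cdot,Y^+)$. So $4g-2$, truncated to $[0,1]$, equals $1$ on $\Lens(Y)$ and $0$ outside $\Fj(Y^+)$. Let $u$ be this function outside $P_E$.

The two definitions of $u$ agree on $\Gamma_E$ except over $I_\pm$, where $\chi=1$. Hence $\max(u,\chi)$ is the required cutoff.
\end{proof}

The following observation is all that we need about $\mu$.

\begin{lem}\label{lem:block}
A cyclic sequence of more than $2N+2$ numbers contains a block of at least $N$ and fewer than $2N$ consecutive entries, none of which exceeds either neighbor of the block.
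\end{lem}
\begin{proof}
Mark the entries in increasing order, and stop when a run of at least $N$ marked entries first appears.
\end{proof}

\subsection{The constant $\Delta$}\label{ss:Delta}
Fix an integer $D\ge1$. Until the end of \S\ref{ss:deep}, constants may depend on $D$, and $C_\eps$ denotes a constant that also depends on $\eps$. Define
\[
E_n=\Big\{k\theta+\sum_{j>n}k_j\theta_j:\ |k|\le10D\qq_{n+1},\ |k_j|\le D\Big\},
\]
where $k$ and the $k_j$ are integers. Define $E_n^\pm$ in the same way with $10D\pm1$ in place of $10D$. These sets are closed, their gaps have length at most $\len_n$, and
\begin{equation}\label{eq:E}
E_n^-\subset E_n-k\theta,\qquad E_n\subset E_n^+-k\theta,\qquad E_n^+\subset E_{n'}^-
\end{equation}
for $0\le k\le\qq_{n+1}$ and $n'\ge n+4$.

Let $m_0$ be the first level with $\len_{m_0}(K_F+10^4)\le1$. Put
\[
e_n=\sup_y\,\capa_{E_n}\big(B(y,4\len_n),B(y,200\len_n)\big),\qquad
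\Delta=\sup_{n\ge m_0}(b_n+e_n).
\]
Then $\Delta<\infty$. Indeed, $\overline Z$ is a quasidisk, so $x$ is a quasisymmetric function of the rotation coordinate. This bounds the $b_n$. To bound the $e_n$, take the outer function from the proof of Lemma~\ref{lem:glue} and extend it to $Z$ by a quasiconformal reflection.

\subsection{Intervals with a long buffer}\label{ss:sep}

\begin{seplem}\label{lem:sep}
For every $\eps>0$ there is an integer $\lambda=\lambda(\eps)$ such that, if $\lambda\len_n\le\len_{m_0}$, then for all $y$
\[
\capa_{E_n^-}\big(B(y,4\len_n),B(y,\lambda\len_n)\big)+b_n(\lambda)\le\eps\Delta+C_\eps .
\]
\end{seplem}
\begin{proof}
Let $N$ be large, and put $\lambda=100N$, $E=E_n$, $\len=\len_n$. Cut the circle at points of $E$ into intervals of length between $\len$ and $3\len$. Apply Lemma~\ref{lem:block} to their $\mu$-measures. We get a block $Y$ with neighbors $I_\pm$ such that $N\len\le|Y|\le6N\len$ and $\mu(Y)\le2N\mu(I_\pm)$.

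Let $T$ be an interval with endpoints in $E$ that contains the $210\len$-neighborhood of $Y$ and has $|T|\le7N\len$. Put $\Omega=\Omega_E(T)$. The intervals $I_\pm$ have cutoffs controlled by $e_n$, so Lemmas~\ref{lem:glue} and~\ref{lem:conseq}(b) give
\[
\capa_E(Y,T)\preceq(\Delta+N)\log N.
\]

\emph{One good location.} Choose $\asymp N$ intervals $B(y_i,5\len)\subset Y$ whose centers are $500\len$ apart, and let $A_i=\Gamma_E(B(y_i,5\len))$. The maximum of two cutoffs shows that
\[
\Width\big(\Omega_E(T_i),A_i\big)\le2\Delta
\]
for some $T_i\subset B(y_i,202\len)$ with endpoints in $E$. The domain $\Omega_E(T_i)$ lies in $\Omega$ and misses the other $A_j$. In the Quasi-Additivity Law we therefore have $\mathsf X\preceq(\Delta+N)\log N$ and $\mathsf Z\preceq N\Delta$. Hence some $i$ satisfies
\begin{equation}\label{eq:good}
\Width(\Omega,A_i)\preceq\Delta\sqrt{(\log N)/N}+C_N .
\end{equation}

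\emph{All locations.} Given $y$, choose $0\le k<\qq_{n+1}$ with $y+k\theta\in B(y_i,\len)$. Let $A'=\Omega_E(T_i)$, and let $A$ be a Jordan neighborhood of $A_i$ so thin that $\Width(A',A)<3\Delta$ and \eqref{eq:good} holds for $A$. Pull back the nest $(\Omega,A',A)$ by $f^k$ along $Z$ to a nest $(\widetilde\Omega,\Lambda',\Lambda)$. Counting critical values as in Lemma~\ref{lem:pullback}, we see that the degree on $\Lambda'$ is $O(1)$, and that the degree on $\widetilde\Omega$ is bounded in terms of $N$.

If $\Width(\widetilde\Omega,\Lambda)>\eps\Delta$, the Covering Lemma applies with $\eta=\eps/3$. Thus in all cases
\[
\Width(\widetilde\Omega,\Lambda)\preceq\eps\Delta+\eps^{-1}\Delta\sqrt{(\log N)/N}+C_{\eps,N}.
\]
Fix $N$ with $(\log N)/N\le\eps^4$. Lemma~\ref{lem:pullback} and \eqref{eq:E} give a cutoff for $(E_n^-,B(y,4\len),B(y,\lambda\len/2))$ with Dirichlet integral $O(\eps\Delta)+C_\eps$.

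Finally, enlarge $B(y,\lambda\len/2)$ to the smallest interval $T'$ with endpoints in $E_n^-$. Restrict the cutoff to $\Fj(T')$, and set it equal to $1$ beneath $\Gamma_{E_n^-}(B(y,4\len))$. This is a test function for the outer family from $B(y,\len)$ to $\partial S\setminus T'$. It gives the same bound for $\nu_{\lambda\len}(B(y,\len))$. It remains to rescale $\eps$.
\end{proof}

\section{A priori bounds for $\psi^\bullet$-ql Siegel maps}\label{s:bounds}

We bound $\Delta$ in \S\ref{ss:deep} and pass to the remaining levels in \S\ref{ss:shallow}.

\subsection{Deep levels}\label{ss:deep}

\begin{thm}\label{thm:Delta}
The constant $\Delta$ is bounded in terms of $D$ only.
\end{thm}

Since $\Delta<\infty$, this follows from the next two propositions with $\eps=1/4$.

\begin{prop}\label{prop:outer}
For every $\eps>0$ and $m\ge m_0$, we have $b_m\le\eps\Delta+C_\eps$.
\end{prop}
\begin{proof}
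Choose $s=s(\eps)$ so that $\len_i/\len_{i+s}\ge\lambda(\eps)$ for all $i$. The Transport and Separation Lemmas give
\begin{equation}\label{eq:bw}
b_i\preceq w(\len_{i+s},2\len_i)+\eps\Delta+C_\eps\qquad(i\ge m_0).
\end{equation}
Let $J=\lceil1/\eps\rceil$ and $N=(J+1)(s+2)$. In the Flux Lemma, choose successively $d_i=\lambda(\eps/(Np_i))$. These numbers depend only on $\eps$ and $i-m$. By the Separation Lemma,
\begin{equation}\label{eq:wb}
w(\len_n,2\len_m)\preceq b_n+\eps\Delta+C_\eps\qquad(m<n\le m+N).
\end{equation}

Take $n=m+N$ and use $b_n\le\Delta$. The ranges $(\len_{i+s},2\len_i)$ with $i=m+j(s+2)$, $1\le j\le J$, are disjoint. So one of these levels $i$ satisfies $w(\len_{i+s},2\len_i)\preceq\eps\Delta+C_\eps$, and \eqref{eq:bw} gives the same bound for $b_i$. Now apply \eqref{eq:wb} with $n=i$, and then \eqref{eq:bw} on level $m$. We get $b_m\preceq\eps\Delta+C_\eps$, and we rescale $\eps$.
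\end{proof}

\begin{prop}\label{prop:full}
For every $\eps>0$ and $n\ge m_0$, we have $e_n\le\eps\Delta+C_\eps$.
\end{prop}
\begin{proof}
Choose $s=s(\eps)\ge4$ so that $n'=n+s$ satisfies $(\lambda(\eps)+10D)\len_{n'}\le\len_n$. Put $E=E_n^+$, $E'=E_{n'}^-$, and $r=D\sum_{j\ge n'}\len_j$. Then $\len_{n'}\le r\le4D\len_{n'}$.

Let $\mathcal Y\subset E$ be the finite set obtained by taking $k_j=0$ for $j\ge n'$. The intervals $B(y,r)$, $y\in\mathcal Y$, cover $E$ and have endpoints in $E$. An interval of length $3\len_n$ contains at most $C_\eps$ points of $\mathcal Y$.

Each $y\in\mathcal Y$ is within $O(\len_{i+1})$ of $\CP_i$ for $n\le i<n'$. Put $b=\sup_{i\ge m_0}b_i$. Lemma~\ref{lem:conseq}(a), \eqref{eq:nu}, and \eqref{eq:adjacent} give
\begin{equation}\label{eq:visible}
\nu(I,T)\preceq s(1+b)
\end{equation}
whenever $|T|\le100\len_n$ and each component of $T\setminus I$ contains an interval of length $\len_{n'}$ within $O(\len_{n'})$ of $\mathcal Y$.

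\emph{Choice of buffers.} Cut the circle at points of $\mathcal Y$ into intervals of length between $\len_n$ and $3\len_n$. Apply Lemma~\ref{lem:block} with $N=12$, and let $\mu_0$ be the smaller of the $\mu$-measures of the two neighbors of the block. Each neighbor consists of at most $C=C_\eps$ gaps of $\mathcal Y$. Moving away from the block on either side, stop at the first gap $(y,y')$ of $\mathcal Y$ with measure at least $\mu_0/C$, and enlarge it to $[y-r,y'+r]$. This defines $I_-$ and $I_+$. The interval $Y$ between them satisfies
\[
|Y|\ge10\len_n,\qquad\mu(Y)\le25\mu_0\le25C\mu(I_\pm).
\]
Let $T$ be an interval with endpoints in $E$ that contains the $\len_n$-neighborhood of $I_-\cup Y\cup I_+$ and has $|T|\le100\len_n$.

\emph{Cutoffs for the buffers.} Consider a buffer $[y-r,y'+r]$. Let $\chi$ be the maximum of $O(1)$ cutoffs from the Separation Lemma on level $n'$, chosen so that $\chi=1$ on $\Gamma_{E'}$ over $B(y,r+3\len_{n'})$ and over $B(y',r+3\len_{n'})$. It vanishes outside $\Omega_E(T)$.

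Only the interval $J=(y+r,y'-r)$ needs further attention. If non-empty, it is a gap of $E$. Let $J_\pm\subset J$ be intervals at its two ends, with endpoints in $E'$ and of length between $2\len_{n'}$ and $3\len_{n'}$. If $J$ is too short for these to be disjoint, then $\chi=1$ on $\Gamma_{E'}(J)$ already.

Otherwise, let $I$ be the interval between $J_-$ and $J_+$. Let $g$ be the extremal function on $S$ equal to $1$ on $I$ and to $0$ on $\partial S\setminus J$. The function $\tau=\max(0,1-|8g-7|)$ vanishes on $I$ and outside $\Lens(J)$, and it equals $1$ on a curve from $J_-$ to $J_+$. Replace $\chi$ by $\max(\chi,\tau)$ in the part of $\Lens(J)$ above $\Gamma_{E'}(J_\pm)$. The new function is continuous, and it equals $1$ on a path in $\Lens(J)$ joining the endpoints of $J$.

Now straighten over the gaps of $E$ in the buffer. By \eqref{eq:visible}, we obtain cutoffs for $(E,I_\pm,T)$ with Dirichlet integral $O(\eps\Delta+s(1+b))+C_\eps$.

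\emph{Conclusion.} By Lemma~\ref{lem:glue} and \eqref{eq:visible}, $\capa_E(Y,T)$ obeys the same bound. Given any point $y$, choose $0\le k<\qq_{n+1}$ with $y+k\theta$ within $\len_n$ of the center of $Y$. Then $Y-k\theta\supset B(y,4\len_n)$ and $T-k\theta\subset B(y,200\len_n)$, and $T$ contains $O(1)$ critical values of $f^k$. Lemma~\ref{lem:pullback} and \eqref{eq:E} give
\[
e_n\preceq\eps\Delta+s(1+b)+C_\eps.
\]
Apply Proposition~\ref{prop:outer} with $\eps/s$ in place of $\eps$, and rescale $\eps$.
\end{proof}

\subsection{Transitional and shallow levels}\label{ss:shallow}
By \eqref{eq:widths} and \eqref{eq:adjacent}, the following statement implies Theorem~\ref{thm:comb}.

\begin{prop}\label{prop:equi}
On all levels, $b_m\preceq1+\len_mK_F$. There is an absolute constant $\bK$ such that $\xi(\len_m)\succeq\len_mK_F$ and $\xi(\len_m)\ge1$ whenever $\len_mK_F\ge\bK$.
\end{prop}
\begin{proof}
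Theorem~\ref{thm:Delta} with $D=1$ gives the upper bound for $m\ge m_0$. Only $O(1)$ levels $m<m_0$ have $\len_mK_F\le1$. So $O(1)$ applications of \eqref{eq:step} extend the bound to these levels and to the last level $m_1$ with $\len_{m_1}K_F>1$, if there is one. For $m<m_1$, subdivision gives $b_m\le\lceil\len_m/\len_{m_1}\rceil b_{m_1}$.

For the lower bound, put $A=\len_mK_F$ and note that $b_m\ge\pi A$. By the upper bound, $b_n\preceq1+2^{-(n-m)/2}A$. Also $b_{i+1}(d)\preceq1+A/d$ if $i\ge m$ and $d\len_{i+1}\le\len_i$. Take $n-m$ large, and then take the $d_i$ successively large. The Transport and Flux Lemmas give
\[
A\preceq b_m\preceq\xi(8\len_m)+\eps A+C_\eps .
\]
Hence there is an absolute $A_0\ge1$ such that $\xi(8\len_m)\succeq\len_mK_F$ whenever $\len_mK_F\ge A_0$.

Now let $\len_mK_F\ge\bK\gg A_0$, and let $m'\ge m$ be the last level with $\len_{m'}K_F\ge A_0$. If $\len_m\ge8\len_{m'}$, the claim follows by subdivision. Otherwise $\len_{m'}K_F\ge\bK/8$, and \eqref{eq:step} gives $\len_{m'}K_F\preceq\xi(\len_{m'})+A_0$. For large $\bK$ we get $\xi(\len_m)\ge\xi(\len_{m'})\succeq\len_mK_F$.
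\end{proof}

\section{Pseudo-Siegel disks with explicit combinatorial thresholds}\label{s:disks}

The constant $\bK$ is now fixed, so $b_m=O(1)$ for $m>\bbm_F$. We choose $\bM$ in \S\ref{ss:fjords}, prove Theorem~\ref{thm:main} in \S\ref{ss:ABC} and \S\ref{ss:qc}, and complete Theorem~\ref{thm:inv} in \S\ref{ss:trans} and \S\ref{ss:inv}.

\subsection{Parabolic fjords}\label{ss:fjords}
Let $T\in\Dbb_m$ with $m\ge\bbm_F$, and put $\len=\len_{m+1}$. By symmetry, assume that $f^{\qq_{m+1}}$ shifts to the right. Choose a half-plane coordinate $X$ in which $T+\len=(0,\infty)$ and $T^5=[1,X_1]$.

Let $G\colon T+\len\to T$ be the inverse branch. The displacement $\delta(X)=X-G(X)$ is the $X$-length of the \emph{step} $[t-\len,t]$ ending at $X$. The Nevanlinna representation gives
\begin{equation}\label{eq:convex}
\delta''(X)=\int_{[0,\infty)}\frac{d\sigma(u)}{(X+u)^3},\qquad\sigma\ge0 .
\end{equation}
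Thus $\delta$ is convex, $\delta''$ decreases, and $X^3\delta''$ increases. Let $X_*\in[0,\infty)$ be a minimum point of $\delta$.

\begin{lem}\label{lem:fjord}
For every $\eta>0$, we have $\nu(T^d,T^{20})\le\eta$ if $d$ is large in terms of $\eta$ and an upper bound for $b_m$.
\end{lem}
\begin{proof}
Constants here may depend on the bound for $b_m$. By \eqref{eq:onelevel}, $X_1=O(1)$. By \eqref{eq:nu} and \eqref{eq:adjacent}, the first and last thirty steps in $T^5$ have $X$-length $\asymp1$. By \eqref{eq:convex}, the values of $\delta''$ on $[1,X_1]$ are comparable.

If $T^d$ is non-empty and $d$ is large, then some step is very short. Hence $X_*\in(1,X_1)$ and $\delta''\succeq1$ on $[1,X_1]$, so that $\delta(X)\succeq(X-X_*)^2$ there. Only $O(\rho^{-2})$ steps fit in $[1,X_1]$ outside the $\rho$-neighborhood of $X_*$. Therefore $T^d$ lies within $O(d^{-1/2})$ of $X_*$, while its distance to $\partial T^{20}$ is $\succeq1$.
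\end{proof}

By \eqref{eq:link}, the dam over $\Base\subset T$ is protected if $\nu(\Base,T^{15})$ is small enough. Fix a small $\eta$. Then fix $\bM\ge\bK+10^4$ so large that $d=\lfloor e^{\sqrt{\ln\bM}}\rfloor$ exceeds $1000$ and satisfies Lemma~\ref{lem:fjord} on all levels $m>\bbm_F$. This proves Theorem~\ref{thm:inv}(i).

\subsection{Proof of (A), (B), and (C)}\label{ss:ABC}
The endpoints of a level $m$ base have the form $k\theta$ with $|k|\le2\qq_{m+2}$. So they lie outside $T^5$ for all tiles $T$ of deeper levels, and any two bases are nested or disjoint.

Disjoint bases satisfy $L(\Base\times\Base')=O(1)$. For equal levels this is Lemma~\ref{lem:onelevel}(b), and otherwise it follows from the protection of the deeper one. Hence the dams of $\partial\wZ^m$ have disjoint hyperbolic neighborhoods of definite size. Stretch the coordinate $\varphi$ in each fjord together with this neighborhood. We get a uniformly quasiconformal map from $V\setminus\overline Z$ to $V\setminus\wZ^m$ that sends every regular $J$ to $J^m$. It therefore suffices to estimate widths rel $\overline Z$.

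The vertical estimates follow from \eqref{eq:widths} and Proposition~\ref{prop:equi}. In (C), both components of $3J\setminus J$ have $x$-length at least $1$, so $L(J\times(\R\setminus3J))=O(1)$.

Now let $m\ge\bbm_F$ and $T\in\Dbb_m$. Then
\begin{equation}\label{eq:exit}
L\big(T^5\times(\R\setminus T)\big)=O(1).
\end{equation}
Indeed, pairs ending within $\len_m$ of $T$ are controlled by \eqref{eq:onelevel}. The others have weight $O(b_m)$, which suffices for $m>\bbm_F$. For $m=\bbm_F$ they cover one of two fixed intervals of $x$-length at least $1$, so their weight is $O(1)$.

If $|J|\le10\bM_m\len_{m+1}$, then $L(J\times(\R\setminus3J))\preceq\bM_mb_{m+1}$. Otherwise $m$ is near-parabolic, and the regular interval $J$ consists of one base and $O(\bM_m)$ intervals of length $\len_{m+1}$. The tile of this base lies in $3J$, so \eqref{eq:exit} applies. In both cases the peripheral width is $O(\bM_m)$. This is the upper bound in (A) and (B).

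For the lower bound in (A), let $J^*$ be the smallest regular interval containing $3J$, and let $J'$ be an adjacent interval of length $\len_{m+1}$. The endpoints of $J$ and $J^*$ are within $\bM\len_{m+1}$ of $\CP_m$. By Lemma~\ref{lem:conseq}(a) and \eqref{eq:adjacent},
\[
x(J)\asymp x(J')\asymp x(J^*\cup J')=O(1).
\]
So the curves joining $J$ to $J'$ in $\Fj(J^*\cup J')$ have width $\succeq1$.\qed

\subsection{The quasidisk property}\label{ss:qc}
Let $\mathcal V=\partial Z\cap\partial\wZ^{-1}$, $n_0=\max(m_0,\bbm_F+1)$, and $D=\lceil4\bM+2\rceil$. We claim that $\mathcal V\subset E_n$ for $n\ge n_0$.

Given $y\in\mathcal V$ and $i\ge n$, choose $y_i\in\CP_i$ within $\bM\len_{i+1}$ of $y$. Then $y_{i+1}-y_i$ is congruent to $k\theta$ with $|k|<\qq_{i+2}$, and it has size at most $2\bM\len_{i+1}$. Since $\qq_{i+1}\theta_{i+2}-\qq_{i+2}\theta_{i+1}=\pm1$, Cramer's rule gives
\[
y_{i+1}-y_i=h\theta_{i+1}+h'\theta_{i+2}
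\]
with integers $|h|,|h'|\le2\bM+1$. Summing over $i$ proves the claim.

Stretching $\varphi$ as in \S\ref{ss:ABC} shows that $\wZ^{-1}$ is the image of $\overline{P_{\mathcal V}}$ under a uniformly quasiconformal homeomorphism of $V$. It also gives a uniformly quasiconformal map $\Phi\colon V\setminus Z\to V\setminus P_{\mathcal V}$. Until the end of this subsection, dilations of intervals refer to the coordinate $x$. We show that there is an absolute $\lambda$ with the following property:
\begin{itemize}
\item[$(*)$] if $x(I)$ is small in terms of $K_F$, then the curves in $P_{\mathcal V}$ from $\Phi(I)$ to $\Gamma_{\mathcal V}\setminus\Phi(\lambda I)$ have width $O(1)$.
\end{itemize}

If $3I$ lies in a gap of $\mathcal V$, use a bump function in the coordinate $r+i\varphi$ of that gap. Otherwise, take $y\in\mathcal V\cap3I$ and the last level $n\ge n_0$ with $B(y,\len_n)\supset20I$. Such a level exists for small $I$ by Lemma~\ref{lem:conseq}(a) and \eqref{eq:adjacent}, because $n_0$ and the ratios $\dist(y,\CP_i)/\len_{i+1}$ are bounded in terms of $K_F$. The same estimates on level $n$ give $x(B(y,200\len_n))\preceq x(I)$.

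By Theorem~\ref{thm:Delta}, there is a cutoff for $(E_n,B(y,4\len_n),B(y,200\len_n))$ with bounded Dirichlet integral. Apply Lemma~\ref{lem:straight}(a) to each gap of $\mathcal V$ that meets $I$, using the part of the gap within $20I$. The resulting function equals $1$ on $\Phi(I)$. Since $P_{E_n}\subset P_{\mathcal V}$, it vanishes on $\Gamma_{\mathcal V}\setminus\Phi(\lambda I)$ for large $\lambda$. This proves $(*)$.

Normalize the Riemann map of $P_{\mathcal V}$ at three points equally spaced in $x$. By $(*)$, the inner length of $\Phi(I)$ is at most a constant times that of each component of $\Phi(\lambda I\setminus I)$. Cutting an interval into $\lambda$ equal parts and applying this to each part in turn, we see that the welding of $\Gamma_{\mathcal V}$ is quasisymmetric, with a constant depending only on $K_F$. By \cite{BA}, $\Phi$ (written in the round coordinate of the annulus) extends to a quasiconformal map of a round disk onto $V$ that takes a concentric disk to $P_{\mathcal V}$. This completes the proof of Theorem~\ref{thm:main}.\qed

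\subsection{Protected dams on the transitional level}\label{ss:trans}
We prove Theorem~\ref{thm:inv}(ii). Fix $T\in\Dbb_m$ with $m=\bbm_F$, and use the notation of \S\ref{ss:fjords}. First,
\begin{equation}\label{eq:harnack}
|\delta'(X)|\preceq\delta(X)/\rho,\qquad\rho=\min(X,|X-X_*|).
\end{equation}
For $X>X_*$ this holds because $\delta'$ is concave and non-negative there. For $X<X_*$ we have $\delta(X)\ge\int_X^{X_*}(u-X)\delta''(u)\,du\succeq\rho^2\delta''(X)$, and hence
\[
|\delta'(X)|=\int_X^{X_*}\delta''\le\rho\,\delta''(X)+\delta(X)/\rho\preceq\delta(X)/\rho .
\]

Let $|J|\ge\len$. We claim that the pairs in $T^{20}$ that go from $J$ to $\R\setminus3J$ without covering $X_*$ have weight $O(1)$. They form at most two products $J_0\times J_1$, where $J_0\subset J$ and $J_1$ are separated by a component $I$ of $3J\setminus J$. Let $R$ be the smaller of the $X$-lengths of $J_0$ and $J_1$, divided by that of $I$. Then $L(J_0\times J_1)\le\log(1+R)$. If $R$ is large, \eqref{eq:harnack} shows that the steps in the $R$-fold dilation of $I$ are comparable. This gives $|J_0|\succeq R|I|=R|J|$, so $R=O(1)$.

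Divide $T$ into steps, starting from an endpoint, and measure them by $\nu(\cdot,T^{20})$. If $X_*\notin T^{22}$, or if the step containing $X_*$ is longer than $\eta$, we build no dam. Otherwise, add steps on each side of that step until the added part on that side first exceeds $\eta$. Call the resulting interval $\Base$. By \eqref{eq:adjacent}, $\nu(\Base,T^{20})=O(\eta)$.

In either case, consider a pair in $T^{20}$ of length at least $\len$ that covers $X_*$ and is not contained in the base. It has an endpoint in one of $O(1)$ fixed steps, or it covers one of at most two fixed intervals of hyperbolic length greater than $\eta$. By \eqref{eq:link}, these pairs have weight $O(1)$.

Use the intervals $\Base-j\theta$, $0\le j<\qq_{m+1}$, as the level $m$ bases. They are protected by Lemma~\ref{lem:Q}(b). By Lemma~\ref{lem:onelevel}(a), this translation changes the weight of any set of pairs in $T^{20}$ by $O(1)$. If $J$ is regular, no pair from $J$ to $\R\setminus3J$ lies inside a base. Together with \eqref{eq:exit}, these estimates give $L(J\times(\R\setminus3J))=O(1)$.

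Finally, let $d$ be large in terms of $\len_mK_F$. The proof of Lemma~\ref{lem:fjord} shows that $T^d$ is empty or contained in $\Base$. So the rest of \S\ref{ss:ABC} and \S\ref{ss:qc} applies unchanged.\qed

\subsection{Almost invariance}\label{ss:inv}
We prove Theorem~\ref{thm:inv}(iii) and (iv). Let $\Base\subset T\in\Dbb_i$ be a protected base with $i\ge m$, and let $|k|\le10\qq_{m+1}$. For $k<0$, Lemma~\ref{lem:branches} maps $\Fj(\Base)$ univalently into $\Fj(\Base+k\theta)$, and disjoint fjords have disjoint images.

For $k>0$, consider the branch $G\colon T^{12}+k\theta\to T^{12}$ and an interval $I\subset\Base$ of length $\len_{i+1}$. By Lemma~\ref{lem:Q} and \eqref{eq:adjacent},
\[
\nu(I+k\theta,T^{12}+k\theta)\le\nu(I+10\theta_{i+1},T^{12}+10\theta_{i+1})\preceq\nu(I,T^{12}).
\]
So $G$ has hyperbolic derivative $\succeq1$ at some point of $I+k\theta$. By reflection, $G$ is univalent on the double of $\Fj(T^{12}+k\theta)$. Since $\eta$ is small, Koebe's theorem shows that the image contains $\Fj(\Base)$ with a large margin. We define $f^k=G^{-1}$ there.

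If points of two fjords have the same image, then the two intervals $T^{12}+k\theta$ overlap. The two branches $G$ then coincide, and so do the points. This proves (iii).

For (iv), note that $m+1\ge m_0$ by the choice of $\bM$. The dam and the $O(1)$ images in question are almost geodesics, by Koebe's theorem. Their endpoints $p$ belong to $E_{m+1}$ and lie within $\len_{m+1}$ of $\partial\Base$.

Take the maximum of the two level $m+1$ cutoffs of Theorem~\ref{thm:Delta} centered at $\partial\Base$. Apply the proof of Lemma~\ref{lem:straight}(a) to half-circles around each $p$. This makes the function equal to $1$ on a vertical sector at $p$ of opening $\pi/2$ and radius $\asymp x(B(p,\len_{m+1}))$. By Lemma~\ref{lem:conseq}(a), the parts of our curves outside these sectors have bounded hyperbolic length, so a bump function covers them.

The resulting function has bounded Dirichlet integral, equals $1$ on a continuum containing all the curves, and vanishes outside the Jordan domain $\Omega_{E_{m+1}}(T^{15})$. This domain avoids $\CP_m$ and the other level $m$ dams, so it contains the required annulus.\qed

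\end{document}
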